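\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ez}{\mathbb{E}}
\newcommand{\pz}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\au}{\underset{a.u.}{\le}}
\newcommand{\bau}{\underset{b.a.u.}{\le}}
\allowdisplaybreaks[1]

\title[Hartman--Wintner LIL for noncommutative martingales]{The Hartman--Wintner law of the iterated logarithm for noncommutative martingales}
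\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Zeng's question on the Hartman--Wintner law of the iterated logarithm for noncommutative martingales with stationary ergodic differences. For square integrable differences the law holds bilaterally almost uniformly, with the classical constant. In the almost uniform sense it can fail even when all moments are finite, and we determine the true almost uniform growth by an exact integral test. The main tool is a one-sided exponential inequality.
\end{abstract}
\maketitle

\section{Introduction}
The classical law of the iterated logarithm (LIL) comes in two forms. Kolmogorov's form asks for a deterministic bound on each increment. The form due to Hartman and Wintner \cite{HW} asks only for a finite variance, but the increments must have a common law. Both were carried over to martingales by Stout \cite{St1,St2}. The first has since been established for noncommutative martingales. In this paper we determine what becomes of the second.

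We begin with the commutative statement. Put $L(x)=\ln\ln\max\{x,\ee^{\ee}\}$ and
\[
\ph_n=\sqrt{nL(n)}.
\]
Let $(Y_k)$ be a stationary ergodic sequence of real martingale differences with variance $\sigma^2<\infty$. Stout's theorem \cite{St2} says that
\begin{equation}\label{stout}
\limsup_{n\to\infty}\frac{Y_1+\dots+Y_n}{\ph_n}=\sqrt2\,\sigma\quad a.s.
\end{equation}

Now let $\N$ be a von Neumann algebra with a normal faithful tracial state $\tau$. We refer to \cite{FK,PX} for measurable operators and the spaces $L_p(\N)$. The operator norm is written $\|\cdot\|$, and $1_A(a)$ is the spectral projection of a self-adjoint operator $a$ for the set $A$. Almost sure bounds have two noncommutative counterparts \cite{Ko}. For measurable operators $z_n$, we write $\limsup_n z_n\au K$ (almost uniformly) if for all $\eps,\de>0$ there is a projection $e$ such that
\[
\tau(1-e)<\eps\quad\text{and}\quad\limsup_{n\to\infty}\|z_ne\|\le K+\de .
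\]
We write $\limsup_n z_n\bau K$ (bilaterally almost uniformly) if this holds with $\|ez_ne\|$ in place of $\|z_ne\|$. When $\N$ is commutative, both mean that $\limsup_n|z_n|\le K$ a.s.

Konwerska \cite{Ko} proved a b.a.u.\ bound of Hartman--Wintner type for independent operators. Zeng \cite{Ze} proved Kolmogorov's LIL for noncommutative martingales in the a.u.\ sense, with constant $2$. Panja, Ricard and Saha \cite{PRS} lowered this constant to $\sqrt2$ and deduced the sharp a.u.\ Hartman--Wintner law for independent operators. Weighted versions are given in \cite{PS}. All of these are upper bounds, and necessarily so, because a sum of $n$ free standard semicircular elements has norm $2\sqrt n$. The martingale theorems in these papers assume bounds in operator norm on the differences and on the conditional variances. Zeng asked in \cite[Section 4]{Ze} whether \eqref{stout} has a noncommutative version without Kolmogorov's growth condition. It turns out that the answer depends on which of the two notions is used.

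Let $\theta$ be a trace preserving automorphism of $\N$, and let $\N_0$ be a von Neumann subalgebra with $\N_0\subset\theta(\N_0)$. For $k\in\zz$ let $E_k$ be the trace preserving conditional expectation onto $\N_k=\theta^k(\N_0)$. Given a self-adjoint $d\in L_2(\N_0)$ with $E_{-1}d=0$, we put
\[
d_k=\theta^k(d),\qquad x_n=\sum_{k=1}^n d_k,\qquad \sigma=\|d\|_2,\qquad v=E_{-1}(d^2).
\]
For brevity we call $(x_n)$ a \emph{stationary martingale}. It is \emph{ergodic} if $\theta$ fixes only the scalars. In the bilateral sense, Stout's upper bound holds without any loss.

\begin{theorem}\label{bilateral}
Every stationary ergodic martingale satisfies
\[
\limsup_{n\to\infty}\frac{x_n}{\sqrt{nL(n)}}\bau\sqrt2\,\sigma .
\]
\end{theorem}

In the almost uniform sense even the order of growth changes. A sequence of positive numbers $(a_n)$ is \emph{admissible} if $a_n/\ph_n$ is eventually nondecreasing. We say that $(x_n)$ is \emph{dominated} by a classical random variable $\xi\ge0$ if $\tau(1_{(t,\infty)}(|d|))\le\pz(\xi>t)$ for all $t>0$. Our main result is the following test.

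\begin{theorem}\label{test}
Let $(a_n)$ be admissible and let $\xi\ge0$ with $\ez\xi^2<\infty$. For $C>0$ put
\[
S(C)=\sum_{n\ge1}\ez\Big[\min\Big\{1,\frac{\xi^2}{a_n^2}\Big\}\,1_{\{\xi\sqrt n>Ca_n\}}\Big].
\]
\begin{enumerate}
\item[(i)] If $S(C)<\infty$ for some $C$, then every stationary ergodic martingale dominated by $\xi$ satisfies $\limsup_n x_n/a_n\au K$ for some $K<\infty$.
\item[(ii)] If $S(C)=\infty$ for all $C$, then there is a stationary ergodic martingale dominated by $\xi$ such that
\[
\limsup_{n\to\infty}\frac{\|x_ne\|}{a_n}=\infty\quad\text{for every projection } e\ne0 .
\]
\end{enumerate}
\end{theorem}

Call $(a_n)$ an \emph{a.u.\ rate} for a class of stationary ergodic martingales if every member of the class satisfies the conclusion of (i).

\begin{cor}\label{rates}
Let $(a_n)$ be admissible, and let $\xi$ be as above.
\begin{enumerate}
\item[(a)] $\sqrt{nL(n)}$ is an a.u.\ rate for the martingales dominated by $\xi$ if and only if $\ez\exp(\gamma\xi^2)<\infty$ for some $\gamma>0$.
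\item[(b)] For $2<p<\infty$, $(a_n)$ is an a.u.\ rate for the martingales with $d\in L_p$ if and only if
$\liminf_n a_n/(\sqrt n\,(\ln n)^{1/p})>0$.
\item[(c)] $(a_n)$ is an a.u.\ rate for the martingales with $d\in L_2$ if and only if
\[
\sup_{N\ge1}\ \sum_{n=N}^{2^N}\frac1{a_n^2}<\infty .
\]
\end{enumerate}
\end{cor}

By (a), the almost uniform LIL fails, with any constant, for some $d$ that belongs to every $L_p$, $p<\infty$. By (c), not even $\sqrt{n\ln n\,\ln\ln n}$ is an a.u.\ rate under a second moment assumption. Hong and Ricard \cite{HR} separated a.u.\ from b.a.u.\ convergence for $L_p$-bounded martingales with $p<2$. For the LIL the two notions thus differ all the way up to Gaussian tails, although both give $\sqrt2\,\sigma$ as an upper bound for independent sums \cite{PRS}.

The classical constant is recovered almost uniformly under a hypothesis on the conditional variance alone.

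\begin{theorem}\label{const}
Let $(x_n)$ be a stationary ergodic martingale, and suppose that $\kappa=\inf\{c>0:\tau(\ee^{v/c})<\infty\}$ is finite. Then
\[
\limsup_{n\to\infty}\frac{x_n}{\sqrt{nL(n)}}\au\sqrt2\,\sigma+21\sqrt\kappa .
\]
In particular the bound is $\sqrt2\,\sigma$ if $v$ has exponential moments of all orders.
\end{theorem}

The difference between the two notions can be described informally as follows. Ergodicity allows the conditional variance to stay large for a very long time on a projection $P$ of small trace. A two-sided compression removes $P$. A one-sided compression must instead avoid all the subspaces that the operators $x_n$ send into the range of $P$ with large norm. These subspaces move with $n$, and in our examples they fill up the whole space. For the matching upper bound we prove an exponential inequality (Proposition \ref{onesided}) in which a large row variance is exchanged for an exponentially weighted column variance. The latter can be controlled by a projection on the right.

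Section \ref{prelim} contains the preliminary material and Section \ref{expsec} the exponential inequalities. Theorems \ref{bilateral} and \ref{const} are proved in Section \ref{lilsec}, and Theorem \ref{test} and Corollary \ref{rates} in Section \ref{testsec}. Some open problems are listed in Section \ref{further}.

\section{Preliminaries}\label{prelim}
The algebra $M_m(\N)$ carries the trace $\Tr=\operatorname{tr}\otimes\tau$, with $\Tr(1)=m$. We also write $\Tr$ for a normal faithful finite trace on a general von Neumann algebra $\M$. For projections we use freely that
\[
\tau(f-f\wedge q)\le\tau(1-q),\qquad \tau\Big(1-\bigwedge_iq_i\Big)\le\sum_i\tau(1-q_i),
\]
and that the right support of $fz$ has trace at most $\tau(f)$ for every measurable $z$. In particular a.u.\ bounds can be added, and so can b.a.u.\ bounds. For $y\in L_1(\N_k)$ we write $\Delta_ky=y-E_{k-1}y$.

The first part of the next theorem is due to Cuculescu \cite{Cu} and the others to Yeadon \cite{Ye}; see also \cite{JX}.

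\begin{theorem}\label{CY}
Let $t>0$.
\begin{enumerate}
\item[(i)] Let $(\mathcal E_k)$ be the conditional expectations of a filtration of $(\M,\Tr)$ and $a\in L_1(\M)_+$. There is a projection $q$ with $\Tr(1-q)\le\Tr(a)/t$ and $q\mathcal E_k(a)q\le t$ for all $k$.
\item[(ii)] Let $a\in L_1(\N)_+$ and $A_n(a)=\frac1n\sum_{k=1}^n\theta^k(a)$. There is a projection $e$ with $\tau(1-e)\le c_0\tau(a)/t$ and $eA_n(a)e\le t$ for all $n$, where $c_0$ is universal.
\item[(iii)] If $\theta$ is ergodic, then $A_n(a)\to\tau(a)$ in $L_1$, and for each $\eps>0$ there is a projection $e$ with $\tau(1-e)<\eps$ and $\|e(A_n(a)-\tau(a))e\|\to0$.
\end{enumerate}
\end{theorem}

The following estimates come from the proof of \cite[Theorem A(ii)]{HJP} by Hong, Junge and Parcet. We repeat their argument in the form needed here.

\begin{lemma}\label{weak}
Let $z_1,\dots,z_n\in L_1(\N)$ and $t>0$. There is a projection $e$ with $\|\sum_{k\le m}z_ke\|\le t$ for all $m\le n$ and $\tau(1-e)\le2t^{-1}\sum_k\|z_k\|_1$. If the $z_k$ are martingale differences in $L_2$, the last bound may be replaced by $t^{-2}\sum_k\|z_k\|_2^2$.
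\end{lemma}
\begin{proof}
For martingale differences, $|\sum_{k\le m}z_k|^2\le E_m|\sum_{k\le n}z_k|^2$, and Theorem \ref{CY}(i) applies.

In general write $z_k=a_k^*b_k$ with $\|a_k\|_2^2=\|b_k\|_2^2=\|z_k\|_1$. Let $a,b$ be the columns with entries $a_k,b_k$, and put $s=\sum_k\|z_k\|_1$. Let $p_k$ be the diagonal matrix units of $M_n(\N)$ and $Q_m=p_1+\dots+p_m$. The maps $y\mapsto Q_myQ_m+\sum_{k>m}p_kyp_k$ are the conditional expectations of a filtration. Theorem \ref{CY}(i), applied to $aa^*$, gives $q$ with $\Tr(1-q)\le s/t$ and $\|a^*Q_mq\|\le\sqrt t$ for all $m$. Let $e\in\N$ be the meet of $1_{[0,t]}(b^*b)$ and the kernel projection of $(1-q)b$. Then $\tau(1-e)\le2s/t$, and $\sum_{k\le m}z_ke=(a^*Q_mq)(be)$ has norm at most $t$.
\end{proof}

\begin{lemma}\label{negl}
Let $0<a_n\uparrow\infty$, $y_k'\in L_2(\N_k)$ and $y_k''\in L_1(\N_k)$. If
$\sum_k\big(\|y_k'\|_2^2/a_k^2+\|y_k''\|_1/a_k\big)<\infty$, then
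\[
\limsup_{n\to\infty}\frac1{a_n}\sum_{k=1}^n\Delta_k(y_k'+y_k'')\au0 .
\]
\end{lemma}
\begin{proof}
Put $z_k=\Delta_k(y_k'+y_k'')$. Choose $n_i\uparrow\infty$ so that the tail of the given series beyond $n_i$ is at most $8^{-i}$. Apply Lemma \ref{weak} with $t=2^{-i}$ to $\Delta_ky_k'/a_k$ and to $\Delta_ky_k''/a_k$, $n_i<k\le n_{i+1}$. The traces of the excluded projections are summable in $i$. Take the meet over large $i$, and shrink it so that the finitely many initial terms become bounded. We obtain $e$ with $\tau(1-e)$ as small as we wish, such that $\sum_kz_ke/a_k$ converges in operator norm. Kronecker's lemma in the Banach space $\N$ finishes the proof.
\end{proof}

To verify the hypothesis of Lemma \ref{negl} we use a classical computation; compare \cite{deA}. The function $\sqrt x/L(x)$ is nondecreasing on $[1,\infty)$. Hence
\[
\sum_{k\le n}\frac1{\ph_k}\le\Big(\frac{\sqrt n}{L(n)}\Big)^{1/2}\sum_{k\le n}k^{-3/4}\le4\sqrt{n/L(n)},
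\]
and so, for $b\in L_2(\N)_+$ and $\gamma>0$,
\begin{equation}\label{acosta}
\sum_{k\ge1}\frac1{\ph_k}\,\tau\big(b\,1_{(\gamma\sqrt{k/L(k)},\,\infty)}(b)\big)\le\frac4\gamma\,\tau(b^2).
\end{equation}

The last lemma of this section converts two-sided estimates into one-sided ones. It rests on a splitting of the kind used in the noncommutative Gundy decomposition \cite{PR}.

\begin{lemma}\label{rows}
Let $z_m=\sum_{k\le m}\de_k$, $m\le n$, be a martingale with $E_{k-1}\de_k=0$ and $E_{k-1}(\de_k\de_k^*)\le R$. Let $1=f_0\ge f_1\ge\dots\ge f_n$ be projections with $f_k\in\N_k$. For $t>0$ there is a projection $p$ such that
\[
\tau(1-p)\le\Big(1+\frac{Rn}{t^2}\Big)\tau(1-f_n),\qquad\max_{m\le n}\|(1-f_m)z_mp\|\le t .
\]
\end{lemma}
\begin{proof}
Summation by parts gives
\[
(1-f_m)z_m=\sum_{k\le m}(1-f_{k-1})\de_k+\sum_{k\le m}(f_{k-1}-f_k)z_k .
\]
The right supports of the terms of the second sum have total trace at most $\tau(1-f_n)$, and we exclude them. The first sum is a martingale whose final value has squared $L_2$-norm $\sum_k\tau((1-f_{k-1})\de_k\de_k^*)\le Rn\,\tau(1-f_n)$. Apply Lemma \ref{weak} to it.
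\end{proof}

\section{Exponential inequalities}\label{expsec}
The exponential inequalities in \cite{Tr,JZ,Ra,PRS} are derived from the Golden--Thompson inequality or from Lieb's theorems, and they measure the size of an increment $y$ by the conditional expectation of $y^2$. We need a smaller quantity, the Kubo--Mori form
\[
K_\rho(y)=\int_0^1\|\rho^{s/2}y\rho^{(1-s)/2}\|_2^2\,ds,\qquad\rho\in\M_+,\ y\in\M .
\]
Its square root is a seminorm in $y$, and $K_\rho(y^*)=K_\rho(y)$. The three lines theorem for $z\mapsto\rho^{z/2}y\rho^{(1-z)/2}$ gives
\begin{equation}\label{KMtriv}
K_\rho(y)\le\Tr(\rho y^2)\qquad\text{if }y=y^* .
\end{equation}
In such arguments we may assume that $\rho$ is invertible, by passing to $\rho+\eps$.

For matrices, a bound of the third derivative by the second, like the one in the next proof, appears in the work of Li and Cevher \cite{LC}.

\begin{lemma}\label{taylor}
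If $H,y\in\M$ are self-adjoint and $\|y\|\le M$, then
\[
\Tr(\ee^{H+y})\le\Tr(\ee^H)+\Tr(\ee^Hy)+\tfrac12\ee^MK_{\ee^H}(y).
\]
\end{lemma}
\begin{proof}
Let $f(t)=\Tr(\ee^{H+ty})$. Fix $t$, and put $\rho=\ee^{H+ty}$ and $\omega(s)=\|\rho^{s/2}y\rho^{(1-s)/2}\|_2^2$. By Duhamel's formula,
\[
f'(t)=\Tr(\rho y),\quad f''(t)=\int_0^1\omega(s)\,ds,\quad f'''(t)=\ez\Tr(\rho^{s_1}y\rho^{s_2}y\rho^{s_3}y),
\]
where $(s_1,s_2,s_3)$ is uniformly distributed on the simplex $s_i\ge0$, $s_1+s_2+s_3=1$. Put $s_4=s_1$, $\vartheta_i=s_i+s_{i+1}$ and $u_i=s_i/\vartheta_i$. Interpolating the family $\rho^{zu_i/2}y\rho^{z(1-u_i)/2}$ between $L_\infty$ on $\operatorname{Re}z=0$ and $L_2$ on $\operatorname{Re}z=1$, we get
\[
\|\rho^{s_i/2}y\rho^{s_{i+1}/2}\|_{2/\vartheta_i}\le M^{1-\vartheta_i}\omega(u_i)^{\vartheta_i/2}.
\]
Since $\sum_i\vartheta_i=2$, H\"older's inequality and the inequality of means give
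\[
|\Tr(\rho^{s_1}y\rho^{s_2}y\rho^{s_3}y)|\le M\prod_{i=1}^3\omega(u_i)^{\vartheta_i/2}\le M\sum_{i=1}^3\frac{\vartheta_i}2\,\omega(u_i).
\]
Each $u_i$ is uniform on $[0,1]$ and independent of $\vartheta_i$. Therefore $|f'''|\le Mf''$, and $f''\le\ee^Mf''(0)$ on $[0,1]$. Taylor's formula completes the proof.
\end{proof}

Next we stop the trace exponential by Cuculescu's procedure. This plays the role of the stopping argument in Tropp's matrix Freedman inequality \cite{Tr}.

\begin{lemma}\label{ville}
Let $(\M_k)_{k=0}^n$ be a filtration of $(\M,\Tr)$. Let $Y_k\in\M_k$, $1\le k\le n$, be self-adjoint martingale differences with $\|Y_k\|\le M$, and let $Z_k\in(\M_{k-1})_+$ satisfy
\[
\tfrac12\ee^MK_\rho(Y_k)\le\Tr(\rho Z_k)\qquad\text{for all }\rho\in(\M_{k-1})_+ .
\]
Put $H_k=\sum_{i\le k}(Y_i-Z_i)$. For $r>0$ there are projections $1=q_0\ge\dots\ge q_n$ with $q_k\in\M_k$, $q_kH_kq_k\le rq_k$ and $\Tr(1-q_n)\le\ee^{-r}\Tr(1)$.
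\end{lemma}
\begin{proof}
Write $\exp_q$ for the exponential in the algebra $q\M q$. Suppose that $q=q_{k-1}$ has been defined, and let $\rho=\exp_q(q(H_{k-1}-Z_k)q)\in\M_{k-1}$. Then $\Tr(\rho Y_k)=0$ and $K_\rho(qY_kq)=K_\rho(Y_k)$. Lemma \ref{taylor} in $q\M q$ gives
\[
\Tr\exp_q(qH_kq)\le\Tr(\rho)+\Tr(\rho Z_k)\le\Tr\exp_q(qH_{k-1}q).
\]
The second inequality holds because $t\mapsto\Tr\exp_q(q(H_{k-1}-Z_k+tZ_k)q)$ is convex. Let $q_k\le q$ be the spectral projection of $qH_kq$, taken in $q\M q$, for $(-\infty,r]$. Then
\[
\Tr\exp_{q_k}(q_kH_kq_k)+\ee^r\Tr(q_{k-1}-q_k)\le\Tr\exp_q(qH_kq).
\]
Combine the two displays and sum over $k$.
\end{proof}

The advantage of $K_\rho$ over the right-hand side of \eqref{KMtriv} is shown by the next lemma. For $y\in\N$ let $\widehat y=\left(\begin{smallmatrix}0&y\\0&0\end{smallmatrix}\right)\in M_2(\N)$.

\begin{lemma}\label{trade}
Let $\D\subset\B$ be von Neumann subalgebras of $\N$, with conditional expectations $E_\D$ and $E_\B$. Let $y\in\N$, $g\in\B_+$ and $c>0$ satisfy $E_\B(yy^*)\le cg$, and put $\de=y-E_\D y$. Then for all $\rho\in M_2(\D)_+$,
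\[
K_\rho(\widehat\de\,)\le\Tr\big(\rho\,\diag(c,\,E_\D(y^*\ee^gy))\big).
\]
\end{lemma}
\begin{proof}
The map $\mathrm{id}-\mathrm{id}\otimes E_\D$ is an $M_2(\D)$-bimodule map and a contraction on $L_2$. Hence $K_\rho(\widehat\de\,)\le K_\rho(\widehat y)$. Fix $s\in[0,1]$ and let
\[
F(z)=\rho^{z/2}\begin{pmatrix}0&\ee^{(s-z)g/2}y\\0&0\end{pmatrix}\rho^{(1-z)/2},
\]
so that $F(s)=\rho^{s/2}\widehat y\rho^{(1-s)/2}$. Both $w=\ee^{(s-1-it)g/2}$ and the entry $\rho_{11}$ belong to $\B$. Thus for real $t$,
\begin{align*}
\|F(1+it)\|_2^2&=\tau\big(\rho_{11}wE_\B(yy^*)w^*\big)\le c\,\tau\big(\rho_{11}g\ee^{-(1-s)g}\big),\\
\|F(it)\|_2^2&=\tau(\rho_{22}\,y^*\ee^{sg}y)\le\tau(\rho_{22}\,y^*\ee^gy).
\end{align*}
By the three lines theorem, $\|F(s)\|_2^2$ is at most the sum of the two right-hand sides. Integrate in $s$ and use $\int_0^1g\ee^{-(1-s)g}ds=1-\ee^{-g}\le1$.
\end{proof}

\begin{prop}\label{onesided}
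Let $c,G>0$ and $r\ge1$. For $1\le k\le n$ let $y_k\in\N_k$, let $\B_k\supset\N_{k-1}$ be a von Neumann subalgebra of $\N$, and let $g_k\in\B_k$. Assume that
\[
\|y_k\|^2\le cn/r,\qquad0\le g_k\le G,\qquad E_{\B_k}(y_ky_k^*)\le cg_k .
\]
Put $z_m=\sum_{k\le m}\Delta_ky_k$ and $W=\sum_{k\le n}E_{k-1}(y_k^*\ee^{g_k}y_k)$. Then there is a projection $p$ with $\tau(1-p)\le(4+2G)\ee^{-r}$ such that
\[
\max_{m\le n}\|z_me\|\le6\sqrt{cnr}
\]
for every projection $e\le p$ with $eWe\le cn$.
\end{prop}
\begin{proof}
Let $\la=\frac14\sqrt{r/(cn)}$, $\de_k=\Delta_ky_k$, and
\[
Y_k=\la\begin{pmatrix}0&\de_k\\\de_k^*&0\end{pmatrix},\qquad Z_k=4\la^2\diag\big(c,\,E_{k-1}(y_k^*\ee^{g_k}y_k)\big).
\]
Then $\|Y_k\|\le\frac12$. By Lemma \ref{trade}, $K_\rho(Y_k)\le4\la^2K_\rho(\widehat{\de_k})\le\Tr(\rho Z_k)$ for $\rho\in M_2(\N_{k-1})_+$. Since $\ee^{1/2}\le2$, Lemma \ref{ville} provides projections $q_k\in M_2(\N_k)$ with $\Tr(1-q_n)\le2\ee^{-r}$. Define $f_k\in\N_k$ and $p'\in\N$ by
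\[
\diag(f_k,0)=q_k\wedge\diag(1,0),\qquad\diag(0,p')=q_n\wedge\diag(0,1).
\]
The $f_k$ decrease, and both $\tau(1-f_n)$ and $\tau(1-p')$ are at most $2\ee^{-r}$.

Let $e\le p'$ with $eWe\le cn$. Then $\diag(f_m,e)\le q_m$. Compressing the inequality $q_mH_mq_m\le rq_m$ by this projection gives
\[
\la\begin{pmatrix}0&f_mz_me\\ez_m^*f_m&0\end{pmatrix}\le r+4\la^2cn=\tfrac54r .
\]
The matrix on the left has symmetric spectrum, so $\|f_mz_me\|\le5\sqrt{cnr}$.

Finally $E_{k-1}(\de_k\de_k^*)\le E_{k-1}(y_ky_k^*)\le cG$. Lemma \ref{rows} with $t=\sqrt{cnr}$ gives $p''$ with $\tau(1-p'')\le2(1+G)\ee^{-r}$ and $\|(1-f_m)z_mp''\|\le\sqrt{cnr}$ for $m\le n$. Take $p=p'\wedge p''$.
\end{proof}

Note that $e$ need not be adapted. This allows us to take it from the ergodic theorem, once for all scales.

\section{Law of the iterated logarithm}\label{lilsec}
We prove Theorem \ref{bilateral} together with the following statement, in which ergodicity is not assumed.

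\begin{prop}\label{bounded}
If a stationary martingale satisfies $v\le b^2$ for a number $b>0$, then $\limsup_nx_n/\ph_n\au\sqrt2\,b$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{bilateral} and Proposition \ref{bounded}]
We may assume that $\sigma=1$ in the theorem and that $b=1$ in the proposition. Fix $\eps>0$ and put
\[
y_k=d_k1_{[0,\,\eps\sqrt{k/L(k)}]}(|d_k|),\qquad\de_k=\Delta_ky_k,\qquad z_m=\sum_{k=1}^m\de_k .
\]
By \eqref{acosta} and Lemma \ref{negl}, $\limsup_m(x_m-z_m)/\ph_m\au0$. It remains to bound $z_m$. We have $E_{k-1}(\de_k^2)\le E_{k-1}(y_k^2)\le\theta^k(v)$.

Let $n=n_j=\lceil(1+\eps)^j\rceil$, $r=r_j=(1+\eps)L(n)$ and $\la=\sqrt{2L(n)/n}$. Then $\sum_j\ee^{-r_j}<\infty$, and $\|\la\de_k\|\le3\eps$ for $k\le n$. By \eqref{KMtriv}, Lemma \ref{ville} applies to $Y_k=\pm\la\de_k$ and $Z_k=\frac12\ee^{3\eps}\la^2E_{k-1}(\de_k^2)$. Take the meet of the projections obtained for the two signs. This gives decreasing projections $f_m=f_m^{(j)}\in\N_m$ such that $\tau(1-f_n)\le2\ee^{-r}$ and
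\[
\pm f_mz_mf_m\le f_m\Big(\frac r\la+\frac{\ee^{3\eps}\la n}2A_n(v)\Big)f_m,\qquad m\le n .
\]
Consequently, for $m\le n$ and any projection $e$,
\begin{equation}\label{twosided}
e\le f_m\ \text{ and }\ eA_n(v)e\le1+\eps\quad\Longrightarrow\quad\|ez_me\|\le\sqrt2\,\ee^{4\eps}\ph_n .
\end{equation}

In the ergodic case, Theorem \ref{CY}(iii) gives $e_0$ with $\tau(1-e_0)$ arbitrarily small and $e_0A_n(v)e_0\le1+\eps$ for large $n$. Let $e=e_0\wedge\bigwedge_{j\ge j_0}f^{(j)}_{n_j}$, with $j_0$ so large that $\tau(1-e)$ is still small. Apply \eqref{twosided} for $n_{j-1}<m\le n_j$. Since $\ph_{n_j}/\ph_{n_{j-1}}\to\sqrt{1+\eps}$, we get $\limsup_m\|ez_me\|/\ph_m\le\sqrt2\,\ee^{5\eps}$. This proves Theorem \ref{bilateral}.

If $v\le1$, then \eqref{twosided} applies with $e=f_m$. Lemma \ref{rows} with $R=1$ and $t=\sqrt n$ gives $p_j$ with $\tau(1-p_j)\le4\ee^{-r_j}$ and $\|(1-f_m)z_mp_j\|\le\sqrt n$. For $e=\bigwedge_{j\ge j_0}(f^{(j)}_{n_j}\wedge p_j)$ we obtain
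\[
\|z_me\|\le\sqrt2\,\ee^{4\eps}\ph_{n_j}+\sqrt{n_j},\qquad m\le n_j,\ j\ge j_0 .
\]
The proposition follows.
\end{proof}

For Theorem \ref{const} we shall split the martingale into a part covered by Proposition \ref{bounded} and a part covered by the next lemma. Again $\theta$ need not be ergodic.

\begin{lemma}\label{remainder}
Let $u\in L_2(\N_0)$ with $E_{-1}u=0$, let $g\in L_2(\N_{-1})_+$ and $c>0$. Suppose that $E_{-1}(uu^*)\le cg$ and $h=u^*\ee^gu\in L_1$. For every $\eps>0$ there is a projection $e$ such that
\[
\tau(1-e)\le\frac{c_0\tau(h)}c+\eps,\qquad\limsup_{n\to\infty}\frac1{\ph_n}\Big\|\sum_{k=1}^n\theta^k(u)e\Big\|\le6\sqrt{6c}+\eps .
\]
\end{lemma}
\begin{proof}
Put $t_k=ck/(3L(k))$, $P_k=1_{[0,\ln k]}(g)$, $Q_k=1_{[0,t_k]}(h)$ and $y_k=\theta^k(P_kuQ_k)$. We have $u-P_kuQ_k=(1-P_k)uQ_k+u(1-Q_k)$. For the first term,
\[
\sum_k\frac{\|(1-P_k)uQ_k\|_2^2}{\ph_k^2}\le c\sum_k\frac{\tau(g(1-P_k))}k\le c\,\tau(g+g^2)<\infty .
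\]
For the second, $u^*u\le h$ gives $\|u(1-Q_k)\|_1\le\tau(h^{1/2}(1-Q_k))$, and \eqref{acosta} applies with $b=h^{1/2}$. By Lemma \ref{negl} it is enough to treat $z_m=\sum_{k=1}^m\Delta_ky_k$.

Apply Proposition \ref{onesided} with $n=2^j$, $r=3L(n)$, $G=\ln n$, $\B_k=\N_{k-1}$ and $g_k=\theta^k(gP_k)$. The hypotheses hold because $\|y_k\|^2\le t_k\le cn/r$ and $y_ky_k^*\le\theta^k(P_kuu^*P_k)$. The resulting projections satisfy $\tau(1-p_j)=O(j^{-2})$. Moreover
\[
y_k^*\ee^{g_k}y_k\le\theta^k(Q_khQ_k)\le\theta^k(h),
\]
so $W\le nA_n(E_{-1}h)$. By Theorem \ref{CY}(ii) there is $e_0$ with $\tau(1-e_0)\le c_0\tau(h)/c$ and $e_0We_0\le cn$ for every $n=2^j$. For $e=e_0\wedge\bigwedge_{j\ge j_0}p_j$ we get $\|z_me\|\le6\sqrt{3c}\,\ph_{2^j}$ whenever $m\le2^j$ and $j\ge j_0$. Since $\ph_{2^j}/\ph_{2^{j-1}}\to\sqrt2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
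Fix $b>\sigma$ and $c>c'>\kappa$. For $m\ge1$ let
\[
D=\frac1{\sqrt m}\sum_{i=-m+1}^0d_i,\qquad v_m=E_{-m}(D^2)=E_{-m}\theta^{-m}A_m(v).
\]
Then $D$ generates the stationary martingale $(x_{mn}/\sqrt m)_n$ for the automorphism $\theta^m$ and the filtration $(\N_{mk})_k$. By Theorem \ref{CY}(iii), $v_m\to\sigma^2$ in $L_1$. Also $\|v_m\|_l\le\|v\|_l$ for every integer $l\ge1$, so $\tau(\ee^{v_m/c'})\le\tau(\ee^{v/c'})$. Hence $(v_m\ee^{v_m/c})_m$ is bounded in $L_q$ for $1<q<c/c'$. Put $p=1_{[0,b^2]}(v_m)$. Then $\tau(1-p)\to0$, and by H\"older's inequality
\[
\eta_m=\tau\big((1-p)v_m\ee^{v_m/c}\big)\longrightarrow0\qquad(m\to\infty).
\]

Write $D=pDp+u$, where $u=pD(1-p)+(1-p)D$. Both parts are annihilated by $E_{-m}$. The conditional variance of $pDp$ is at most $pv_mp\le b^2$, so Proposition \ref{bounded} applies to it. With $g=v_m/c$ we have
\[
E_{-m}(uu^*)\le2pv_mp+2(1-p)v_m(1-p)=2cg
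\]
and
\[
\tau(u^*\ee^gu)=\|\ee^{g/2}pD(1-p)\|_2^2+\|\ee^{g/2}(1-p)D\|_2^2\le\ee^{b^2/c}\tau((1-p)v_m)+\eta_m\le2\eta_m .
\]
Thus Lemma \ref{remainder} applies to $u$, with $2c$ in place of $c$. Given $\eps>0$, fix $m$ so that $c_0\eta_m/c<\eps$. Since $\ph_{mn}\ge\sqrt m\,\ph_n$, there is $e$ with $\tau(1-e)<2\eps$ and
\[
\limsup_{n\to\infty}\frac{\|x_{mn}e\|}{\ph_{mn}}\le\sqrt2\,b+6\sqrt{12c}+\eps .
\]
Finally $\sum_k\tau(1_{(\sqrt k,\infty)}(|d_k|))\le\sigma^2$. After an arbitrarily small loss of trace we may therefore assume that $\|d_ke\|\le\sqrt k$ for large $k$. The bound then extends to the indices between consecutive multiples of $m$. As $6\sqrt{12}<21$, the theorem follows.
\end{proof}

\section{The integral test}\label{testsec}
Changing finitely many $a_n$ affects none of the statements. We therefore assume that $a_n/\ph_n$ is nondecreasing for all $n\ge1$. Then $a_n/\sqrt n$ is nondecreasing, is at least $a_1$, and tends to infinity. Note also that $S(C)$ is nonincreasing in $C$.

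\begin{proof}[Proof of Theorem \ref{test}(i)]
Take $C\ge1$ with $S(C)<\infty$ and put $b_n=C^2a_n^2/n$. Each term of $S(C)$ is the expectation of a nondecreasing function of $\xi$, so
\begin{equation}\label{series}
\sum_n\tau\big(\min\{1,d^2/a_n^2\}\,1_{(b_n,\infty)}(d^2)\big)<\infty .
\end{equation}
Let $k'=\lceil k/2\rceil$ and $y_k=d_k1_{[0,b_{k'}]}(d_k^2)$. Write $d_k-y_k=y_k'+y_k''$, where $y_k'$ is the spectral part on which $|d_k|\le a_k$. Then $\|y_k'\|_2^2/a_k^2$ is at most the term of index $k'$ in \eqref{series}. Since $a_k\ge a_1\sqrt k$, we have $\sum_{a_k<t}1/a_k\le2t/a_1^2$, and so $\sum_k\|y_k''\|_1/a_k\le2\sigma^2/a_1^2$. By Lemma \ref{negl} it is enough to treat $z_m=\sum_{k=1}^m\Delta_ky_k$.

Define the nondecreasing function
\[
F(t)=3+\sum_{n\ge1}\frac1n1_{\{t>b_n\}},\qquad t\ge0 .
\]
If $t>b_n$ then $\min\{1,t/a_n^2\}\ge1/n$. So \eqref{series} shows that $A=1+\tau(F(d^2))$ is finite. We claim that
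\begin{equation}\label{F}
\exp\big(tL(n)/b_n\big)\le F(t)\qquad\text{for }0\le t\le b_n .
\end{equation}
Indeed, let $i\le n$ be the least index with $t\le b_i$. As $L(n)/b_n$ is nonincreasing, $tL(n)/b_n\le tL(i)/b_i\le L(i)$, and $\ee^{L(i)}\le3+\ln i\le F(t)$.

Let $n=2^j$. We apply Proposition \ref{onesided} to the $2n$ terms $y_1,\dots,y_{2n}$, with
\[
\B_k=\N,\quad g_k=\frac{L(n)}{2b_n}\,y_k^2,\quad G=\frac{L(n)}2,\quad c=\frac{2Ab_n}{L(n)},\quad r=2L(n).
\]
We have $y_k^2=(c/A)g_k\le cg_k$, and $\|y_k\|^2\le b_n\le2nc/r$ because $L(n)^2\le n$. The resulting projections $p_j$ satisfy $\tau(1-p_j)\le(4+L(n))\ee^{-2L(n)}$, which is summable in $j$. By \eqref{F},
\[
y_k\ee^{g_k}y_k=\frac cA\,g_k\ee^{g_k}\le\frac cA\,\ee^{2g_k}\le\frac cA\,F(d_k^2),
\]
so $W\le(2nc/A)\,A_{2n}(E_{-1}F(d^2))$. By Theorem \ref{CY}(iii) there is $e_0$, with $\tau(1-e_0)$ arbitrarily small, such that $e_0We_0\le2nc$ for all large $j$. Let $e=e_0\wedge\bigwedge_{j\ge j_0}p_j$ with $j_0$ large. For $j\ge j_0$ and $n<m\le2n$,
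\[
\|z_me\|\le6\sqrt{2ncr}=6\sqrt{8A}\,Ca_n\le6\sqrt{8A}\,Ca_m .\qedhere
\]
\end{proof}

The example for part (ii) is a discrete free stochastic integral (compare \cite{BS}), whose integrand is a slowly moving classical Markov chain. We use the following standard facts \cite{VDN}. Let $(s_k)$ be a free family of standard semicircular elements, free from an algebra $\A$. For a finite set $I$ put $s_I=|I|^{-1/2}\sum_{k\in I}s_k$. Then $\|s_I\|=2$, and for $a,a'\in\A$,
\begin{align}
\tau(as_Ia's_J)&=\tau(s_Is_J)\,\tau(a)\tau(a'),\label{wick2}\\
\tau(s_Ias_I\,s_Ja's_J)&=\tau(a)\tau(a')+\tau(s_Is_J)^2\,\tau(aa').\label{wick4}
\end{align}
The two terms in \eqref{wick4} correspond to the two noncrossing pairings of four points. By continuity, \eqref{wick2} also holds for $a'\in L_1(\A)$.

\begin{proof}[Proof of Theorem \ref{test}(ii)]
\emph{Step 1: the martingale.} For integers $l\ge0$ let $\pi_l=\frac12\pz(2^l\le\xi<2^{l+1})$. Call $l$ a \emph{level} if $\pi_l>0$. The state space consists of the levels and one more point $*$, with $\pi_*=1-\sum_l\pi_l$. Choose integers $T_l\ge1$ such that $a_n>2^l\sqrt n$ for all $n>T_l$, and put $\eps_l=1/(2T_l)$ and $\eps_*=1/2$. Consider the Markov chain that jumps from $i$ to $j\ne i$ with probability $\eps_i\eps_j\pi_j$ and otherwise stays at $i$. It is irreducible, aperiodic and reversible with respect to $\pi$. Hence its stationary version $(X_k)_{k\in\zz}$ is mixing. Let $\A$ be the algebra of bounded measurable functions of this process. Put $h_k=2^{l-2}$ if $X_k=l$, and $h_k=0$ if $X_k=*$. Let $P_l\in\A$ be the indicator of $\{X_1=\dots=X_{T_l}=l\}$. The probability of leaving $l$ in one step is at most $\eps_l$, so
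\[
\tau(P_l)\ge\pi_l/2 .
\]

Let $\N$ be the tracial free product of $\A$ and the von Neumann algebra of a free standard semicircular family $(s_k)_{k\in\zz}$. Let $\theta$ be the free product of the two shifts. Both shifts are mixing, so $\theta^n\to0$ weakly on the span of the reduced words, which is dense in $L_2(\N)\ominus\mathbb C$. Thus $\theta$ is ergodic. Let $\N_0$ be generated by $\A$ and $(s_k)_{k\le0}$, and put
\[
d_k=h_ks_k+s_kh_k .
\]
By freeness $E_{k-1}s_k=0$, and so $E_{k-1}d_k=0$. By the subadditivity of distribution functions \cite{FK} and $\|s_0\|=2$,
\[
\tau\big(1_{(t,\infty)}(|d_0|)\big)\le2\,\pz(h_0>t/4)=2\sum_{2^l>t}\pi_l\le\pz(\xi>t).
\]
We have obtained a stationary ergodic martingale dominated by $\xi$.

Suppose that $e$ is a projection with $\|x_ne\|\le Ka_n$ for all $n\ge n_0$, where $n_0\ge1$. We shall show that $e=0$. Fix $C\ge1$.

\emph{Step 2: a family of intervals.} Consider a power of two $n\ge2n_0$ and a level $l$ such that $Ca_n\le2^l\sqrt n$. Then $n\le T_l$. The integer
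\[
m=\Big\lceil\frac{C^2a_n^2}{2\cdot4^l}\Big\rceil
\]
satisfies $m\le n/2$ and $m\le\max\{1,C^2a_n^2/4^l\}$. Choose $\lfloor n/(2m)\rfloor\ge n/(4m)$ disjoint intervals $I\subset(n/2,n]$, each consisting of $m$ integers. Let $\J$ be the set of all pairs $(I,l)$ obtained in this way, as $n$ and $l$ vary. Two distinct members of $\J$ have different levels or disjoint intervals.

If $2^l\le\xi<2^{l+1}$, then $4^l>\xi^2/4$, and $\xi\sqrt n>2Ca_n$ implies $Ca_n\le2^l\sqrt n$. Therefore
\begin{equation}\label{mass}
\sum_{(I,l)\in\J}\tau(P_l)\ge\frac1{64C^2}\sum_{n=2^j\ge2n_0}n\,\ez\Big[\min\Big\{1,\frac{\xi^2}{a_n^2}\Big\}1_{\{\xi\sqrt n>2Ca_n,\ \xi\ge1\}}\Big]=\infty .
\end{equation}
To see the divergence, note that the condition $\xi\ge1$ is redundant for large $n$, and that the terms of $S(2C)$ are nonincreasing in $n$. So Cauchy's condensation test applies.

\emph{Step 3: the test operators.} For $\alpha=(I,l)\in\J$ let $Z_\alpha=s_IP_ls_I$. Then $0\le Z_\alpha\le4$ and $\tau(Z_\alpha)=\tau(P_l)$. Since $I\subset[1,T_l]$,
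\[
P_l\sum_{k\in I}d_k=2^{l-2}\sqrt m\,P_ls_I+P_l\sum_{k\in I}s_kh_k .
\]
By \eqref{wick2}, the last term has squared $L_2$-norm $m\,\tau(P_l)\|h_0\|_2^2$. Also $\|\sum_{k\in I}d_ke\|\le2Ka_n$. Multiplying by $e$ on the right, we get
\[
\|P_ls_Ie\|_2\le2^{2-l}\Big(\frac{2Ka_n}{\sqrt m}+\|h_0\|_2\Big)\tau(P_l)^{1/2}.
\]
Now $a_n/\sqrt m\le\sqrt2\cdot2^l/C$ and $2^l\ge Ca_n/\sqrt n\ge Ca_1$. With $K'=12K+4\|h_0\|_2/a_1$, which does not depend on $C$, this gives
\begin{equation}\label{small}
\tau(eZ_\alpha)=\|P_ls_Ie\|_2^2\le(K'/C)^2\,\tau(Z_\alpha).
\end{equation}

\emph{Step 4: a second moment argument.} Let $\alpha=(I,l)$ and $\beta=(J,l')$ be distinct members of $\J$. Then $P_lP_{l'}=0$ or $\tau(s_Is_J)=0$, so \eqref{wick4} gives $\tau(Z_\alpha Z_\beta)=\tau(Z_\alpha)\tau(Z_\beta)$. Let $Z$ be the sum of the $Z_\alpha$ over a finite subset of $\J$, and put $\Lambda=\tau(Z)$. Then $\|Z-\Lambda\|_2^2\le\sum_\alpha\tau(Z_\alpha^2)\le4\Lambda$. By \eqref{small},
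\[
\Lambda\tau(e)-2\sqrt\Lambda\le\tau(eZ)\le(K'/C)^2\Lambda .
\]
By \eqref{mass} we may let $\Lambda\to\infty$, which gives $\tau(e)\le(K'/C)^2$. Since $C$ is arbitrary, $e=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rates}]
Put $\beta_n=a_n^2/n$. For $C\ge1$ we have $S(C)=\ez\psi_C(\xi)$, where
\[
\psi_C(t)=\sum_{n:\,C^2\beta_n<t^2}\min\{1,t^2/a_n^2\}.
\]
This is a finite nondecreasing function of $t$, and the term of index $n$ is at least $1/n$.

(a) Let $a_n=\ph_n$. For $t>C$ the sum runs over $n<\exp\exp(t^2/C^2)$. Hence
\[
\ee^{t^2/C^2}\le\psi_C(t)\le t^2(1+\ee^{t^2/C^2}),
\]
and Theorem \ref{test} gives the claim.

For (b) and (c), we first show that $(a_n)$ is an a.u.\ rate for $d\in L_p$, $2\le p<\infty$, if and only if
\begin{equation}\label{psi}
\psi_C(t)=O(t^p)\quad(t\to\infty)\qquad\text{for some }C\ge1 .
\end{equation}
If \eqref{psi} holds, apply Theorem \ref{test}(i) with $\xi$ distributed as $|d|$. If it fails, choose $1\le t_1<t_2<\cdots$ with $\psi_i(t_i)\ge4^it_i^p$. Let $\xi$ equal $t_i$ with probability $2^{-i}t_i^{-p}$, and $0$ otherwise. Then $\ez\xi^p=1$, and $S(C)\ge2^i$ for all $i\ge C$. So Theorem \ref{test}(ii) applies.

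(b) Assume \eqref{psi} and take $t=2C\sqrt{\beta_n}$. Then $\ln n\le\psi_C(t)=O(\beta_n^{p/2})$, which is the stated condition. Conversely, that condition gives $C\ge1$ with $C^2\beta_n\ge(\ln n)^{2/p}$ for all $n$. As $p>2$,
\[
\psi_C(t)\le1+C^2t^2\sum_{2\le n<\exp(t^p)}\frac1{n(\ln n)^{2/p}}=O(t^p).
\]

(c) Suppose that the supremum $B$ is finite. For large $N$,
\[
B\ge\frac1{\beta_{2^N}}\sum_{n=N}^{2^N}\frac1n\ge\frac N{2\beta_{2^N}} .
\]
Take $C^2=\max\{1,2B\}$ and $N=\lceil t^2\rceil$ with $t$ large. Only indices $n<2^N$ occur in $\psi_C(t)$, so $\psi_C(t)\le N+Bt^2$.

Conversely, suppose that $\psi_C(t)\le Bt^2$ for large $t$. Take $t=a_N$ with $N$ large, so that $t^2\ge N$. It follows that the sum of $a_n^{-2}$ over those $n\ge N$ for which $C^2\beta_n<N$ is at most $B$. The remaining $n\in[N,2^N]$ contribute at most $(C^2/N)\sum_{n\le2^N}1/n\le2C^2$.
\end{proof}

\section{Further questions}\label{further}
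The constant in Theorem \ref{bilateral} is optimal by \eqref{stout}, and so is the one in Theorem \ref{const} when $\kappa=0$. For $0<\kappa<\infty$ we have made no attempt to optimize the number $21$, and we do not know the best a.u.\ bound in terms of $\sigma$ and $\kappa$. A second problem is to extend Theorem \ref{bilateral} to stationary sequences that are not martingale differences, under projective conditions such as those of Hannan or Maxwell and Woodroofe. Finally, the bound $\sqrt2\,\sigma$ is attained in commutative algebras, while the limit is $0$ for free semicircular sequences. We do not know how much asymptotic commutativity is needed for it to be attained.

\end{document}
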